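\documentclass[reqno, 11pt]{amsart}
\usepackage[margin = 1.3 in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Interpolation for degree 2 Veroneses via plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arthur Coble found four degree 2 Veronese surfaces through nine general points of $\PP^5$. Ray Shang extended this to odd dimensions $n$, showing that at least $2^{n(n-1)}$ degree 2 Veroneses pass through $\binom{n+2}{2}+n+1$ general points of $\PP^{\binom{n+2}{2}-1}$. We give a short proof, valid for every $n$, using linear algebra and line bundles on one smooth plane curve. The same linear algebra shows that Veronese varieties of every degree and dimension satisfy interpolation, which answers a question of Aaron Landesman and Anand Patel.
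\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two points lie on a line, five points of the plane lie on a conic, and $d+3$ general points of $\PP^d$ lie on a rational normal curve. In each case the number of points is the largest that a count of parameters allows. The interpolation problem asks which other families of projective varieties attain this bound.
\par
For curves, the problem was solved in the non-special range by Atanasov-Larson-Yang in 2019 \cite{ALY}, and for all Brill-Noether curves by Larson-Vogt in 2023 \cite{LV}. In higher dimensions the results are more scattered. Arthur Coble treated degree 2 Veronese surfaces in 1922 \cite{coble}; modern proofs appear in \cite{LP} and \cite{iwasaki}. Scrolls were studied by Eisenbud-Popescu \cite{EP} and by Coskun \cite{coskun}, smooth varieties of minimal degree by Landesman \cite{landesman}, and del Pezzo surfaces by Landesman-Patel \cite{LP}.

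\subsection{Main Result}

A degree $d$ Veronese of dimension $n$ is a copy of $\PP^n$ embedded in $\PP^{\binom{n+d}{d}-1}$ by a basis of the forms of degree $d$. The parameter count predicts finitely many of them through $\binom{n+d}{d}+n+1$ general points. Aaron Landesman and Anand Patel asked whether any exist and, if so, how many \cite[Questions 6 and 7]{LP}. For odd $n$, the following is the main theorem of Ray Shang's paper \cite{shang}, where even $n \geq 4$ is left open.

\begin{theorem}\label{mainResult}
For every integer $n \geq 1$, a general collection of $\binom{n+2}{2}+n+1$ points of $\PP_\CC^{\binom{n+2}{2}-1}$ lies on at least $2^{n(n-1)}$ degree 2 Veroneses of dimension $n$.
\end{theorem}

We keep one idea from Coble and Shang: the Veroneses come from the square roots of a line bundle on an auxiliary curve. The genus of the curve and the degree of the line bundle are also Shang's. In \cite{shang}, the curve is obtained by constructing and smoothing a chain of rational normal curves. That proof relies on the splitting of the Veronese normal bundle along such curves, computed in a separate paper \cite{shangNormal}, and on the irreducibility of a Hilbert scheme and of universal Picard schemes.
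\par
None of these is needed here. We show by linear algebra that a Veronese can follow every small motion of its marked points if they lie on no quadric of $\PP^n$ and their cubes sum to zero. The residue theorem provides such points on any smooth plane curve of degree $n+1$. The curve and the points then stay fixed, and only a line bundle moves.
\par
The linear algebra works equally well in every degree, and gives the following by-product.

\begin{theorem}\label{allDegrees}
For all $n \geq 1$ and $d \geq 2$, a general collection of $\binom{n+d}{d}+n+1$ points of $\PP_\CC^{\binom{n+d}{d}-1}$ lies on a degree $d$ Veronese of dimension $n$.
\end{theorem}

\subsection{Outline and notation}

Section \ref{sectionGeneral} reduces interpolation to the surjectivity of a differential. Section \ref{sectionPlan} proves our criterion for surjectivity and explains how it fits with Coble's idea. Section \ref{sectionCurve} verifies the criterion on a plane curve, and Section \ref{sectionMoving} finishes the proof of Theorem \ref{mainResult}. Theorem \ref{allDegrees} is proved in Section \ref{sectionConclusion}, on which nothing else depends.
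\par
We work over $\CC$, with the Zariski topology. Fix $n \geq 1$ and $d \geq 2$; for Theorem \ref{mainResult} the reader may take $d=2$ throughout. Put
\[
E = \CC^{n+1}, \qquad N = \dim \Sym^d E = \binom{n+d}{d}, \qquad M = N+n+1, \qquad G = \GL(\Sym^d E).
\]
We view $\PP^n$ and $\PP^{N-1}$ as the spaces of lines in $E$ and $\Sym^d E$. Let $v\colon \PP^n \to \PP^{N-1}$ be the embedding $[x] \mapsto [x^d]$, and let $V$ be its image. The Veroneses are the translates $\gamma V$ for $\gamma \in G$. Forms of degree $d$ on $E$ are the linear functionals on $\Sym^d E$, so a collection of powers $x_i^d$ spans $\Sym^d E$ exactly when no nonzero form of degree $d$ vanishes at all the $x_i$.

\section{Interpolation in general}\label{sectionGeneral}

In this section we explain how Veroneses through special points yield Veroneses through general points. Consider the morphism
\[
\Phi\colon G \times (\PP^n)^M \to B := (\PP^{N-1})^M, \qquad (\gamma, z_1, \dots, z_M) \mapsto (\gamma v(z_1), \dots, \gamma v(z_M)).
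\]

\begin{definition}
A tuple $z \in (\PP^n)^M$ is \emph{free} if the differential of $\Phi$ at $(1,z)$ is surjective.
\end{definition}

The free tuples form an open set $F \subseteq (\PP^n)^M$. Since $\Phi$ is $G$-equivariant, it is smooth on all of $G \times F$. Freeness does not depend on the coordinates on $\PP^n$, because $\Phi(\gamma, az) = \Phi(\gamma \circ \Sym^d a, z)$ for $a \in \GL(E)$.

\begin{lemma}\label{spread}
Suppose that $(\gamma_1, z^1), \dots, (\gamma_k, z^k) \in G \times F$ have the same image under $\Phi$, and that $\gamma_1 V, \dots, \gamma_k V$ are distinct. Then $M$ general points of $\PP^{N-1}$ lie on at least $k$ Veroneses.
\end{lemma}
\begin{proof}
Let $Y$ be the $k$-fold fiber product of $G \times F$ over $B$. The map $Y \to B$ is smooth, hence open. The stabilizer of $V$ in $G$ is closed, so the locus in $Y$ where the $k$ Veroneses are distinct is open. It is nonempty by hypothesis. Its image is a nonempty open subset of $B$, and every tuple in this image lies on $k$ distinct Veroneses.
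\end{proof}

\section{The plan of attack}\label{sectionPlan}

To apply Lemma \ref{spread} we need a way to recognize free tuples, and a source of many Veroneses through the same points. We discuss these in turn.

\subsection{A criterion for freeness}

\begin{proposition}\label{criterion}
Let $x_1, \dots, x_M \in E$ be nonzero vectors such that
\begin{enumerate}
    \item the powers $x_1^d, \dots, x_M^d$ span $\Sym^d E$, and
    \item $x_1^{d+1} + \dots + x_M^{d+1} = 0$ in $\Sym^{d+1} E$.
\end{enumerate}
Then $([x_1], \dots, [x_M])$ is free.
\end{proposition}
\begin{proof}
Contracting (2) with a linear form $\ell \in E^*$ gives
\begin{equation}\label{relations}
\sum_i \ell(x_i)\, x_i^d = 0.
\end{equation}
By (1), the $x_i$ span $E$, and the linear relations among the $x_i^d$ form a space of dimension $M-N = n+1$. Hence every such relation has the form \eqref{relations} for a unique $\ell$.
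\par
It suffices to show that the lift $(\gamma, (x_i)) \mapsto (\gamma x_i^d)_i$ of $\Phi$ has surjective differential at $\gamma = 1$ and the given vectors. This differential is
\[
\End(\Sym^d E) \oplus E^M \to (\Sym^d E)^M, \qquad (\psi, (y_i)) \mapsto \bigl(\psi(x_i^d) + d\, x_i^{d-1} y_i\bigr)_i.
\]
Let $(q_1, \dots, q_M)$ be a tuple of linear functionals on $\Sym^d E$ which annihilates the image. We must show that every $q_i$ is zero. Taking $\psi$ of rank one with all $y_i = 0$, and then taking $\psi = 0$, we find that
\[
\sum_i q_i(w)\, x_i^d = 0 \ \text{ for all } w \in \Sym^d E, \qquad q_i(x_i^{d-1} y) = 0 \ \text{ for all } i \text{ and all } y \in E.
\]
By our description of the relations, the first condition says that $q_i(w) = T(x_i, w)$ for a bilinear form $T$ on $E \times \Sym^d E$. The second then says that, for each $y$, the degree $d$ form $x \mapsto T(x, x^{d-1}y)$ vanishes at every $x_i$. By (1),
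\begin{equation}\label{identity}
T(x, x^{d-1}y) = 0 \quad \text{for all } x, y \in E.
\end{equation}
In particular $T(x, x^d) = 0$ for all $x$. Differentiating this in the direction $y$ and using \eqref{identity}, we get
\[
0 = T(y, x^d) + d\, T(x, x^{d-1}y) = T(y, x^d).
\]
Since $d$-th powers span $\Sym^d E$, we conclude that $T = 0$, and so every $q_i$ is zero.
\end{proof}

\begin{remark}
In the language of \cite{coble} and \cite{EP}, the hypotheses say that the points $[x_i]$ are associated, or Gale dual, to their own Veronese images. For $d=2$, the last step of the proof is the familiar fact behind the uniqueness of the Levi-Civita connection: a trilinear form which is alternating in its first two arguments and symmetric in its last two is zero.
\end{remark}

\subsection{Arthur Coble's idea and our strategy}

From here through Section \ref{sectionMoving} we take $d=2$. Coble's four surfaces all contain one elliptic sextic curve, and they correspond to the four square roots of its hyperplane bundle. Following Shang, we replace the elliptic curve by a curve $C$ of genus $g = n(n-1)/2$, on which a line bundle of even degree has $2^{2g} = 2^{n(n-1)}$ square roots. In terms of $g$,
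\[
N = g+2n+1, \qquad M = g+3n+2.
\]
We look for points $p_1, \dots, p_M \in C$ and a line bundle of degree $2(g+n)$, each of whose square roots $L$ has the following properties:
\begin{enumerate}
    \item[(a)] $L$ is globally generated, $h^0(L) = n+1$, and multiplication $\Sym^2 H^0(L) \to H^0(L^2)$ is an isomorphism.
    \item[(b)] If $\phi_L\colon C \to \PP^n$ is the map given by a basis of $H^0(L)$, then the tuple $z(L) := (\phi_L(p_1), \dots, \phi_L(p_M))$ is free.
\end{enumerate}
We first find a single $L$ with these properties, and then move it so that all square roots of $L^2$ have them.

\section{A plane curve}\label{sectionCurve}

Fix any smooth curve $C \subset \PP^2$ of degree $n+1$. Its genus is $g$. Write $K$ for its canonical bundle, and $L(k)$ for the twist of $L$ by $\OO_{\PP^2}(k)$. Put
\[
J = \Pic^{g+n}(C), \qquad \Theta = \{ L \in J \mid H^0(L(-1)) \neq 0 \}.
\]
For $L \in J$ the bundle $L(-1)$ has degree $g-1$. Thus $\Theta$ is an image of $C^{g-1}$ (and is empty if $g=0$), so it is a proper closed subset of the $g$-dimensional variety $J$. By Riemann-Roch, $H^1(L(-1)) = 0$ for $L \notin \Theta$.
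\par
The line bundles outside $\Theta$ are well known from the theory of determinantal equations for $C$ \cite{beauville}. All we need about them follows by a standard argument from Castelnuovo-Mumford regularity \cite[Lecture 14]{mumford}, in this form: \emph{if a coherent sheaf $\mathcal{F}$ on $\PP^2$ has $H^1(\mathcal{F}(-1)) = H^2(\mathcal{F}(-2)) = 0$, then $\mathcal{F}$ is globally generated and $H^1(\mathcal{F}) = 0$.}

\begin{lemma}\label{noQuadrics}
Every $L \in J \setminus \Theta$ has $H^1(L) = 0$ and satisfies Property (a).
\end{lemma}
\begin{proof}
By regularity, $L$ is globally generated and $H^1(L) = 0$. So $W = H^0(L)$ has dimension $n+1$, and there is an exact sequence
\[
0 \to \mathcal{R} \to W \otimes \OO_{\PP^2} \to L \to 0.
\]
Its cohomology gives $H^1(\mathcal{R}) = 0$ and $H^2(\mathcal{R}(-1)) \cong H^1(L(-1)) = 0$. By regularity again, $\mathcal{R}$ is a quotient of $\OO_{\PP^2}(-1)^{\oplus r}$ for some $r$. Tensoring with $L$, we obtain an exact sequence on $C$:
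\[
L(-1)^{\oplus r} \to W \otimes L \to L^2 \to 0.
\]
Since $H^1(L(-1)) = 0$ and $H^1$ is right exact on a curve, the kernel of $W \otimes L \to L^2$ has vanishing $H^1$. Hence $W \otimes W \to H^0(L^2)$ is surjective, and so is $\Sym^2 W \to H^0(L^2)$. The source of the latter map has dimension $N$, and by Riemann-Roch its target has dimension $g+2n+1 = N$.
\end{proof}

For Property (b) we use the residue theorem, as in Goppa's description of associated points on a curve (see \cite{EP}).

\begin{proposition}\label{oneFree}
There exist $p_1, \dots, p_M \in C$ and $L_0 \in J \setminus \Theta$ such that $z(L_0)$ is free.
\end{proposition}
\begin{proof}
We have $2g-2+M = 3(g+n)$. Since $M \geq g$, the map
\[
C^M \to \Pic^{3(g+n)}(C), \qquad (p_1, \dots, p_M) \mapsto K(p_1 + \dots + p_M)
\]
is surjective. The cubing map $J \to \Pic^{3(g+n)}(C)$ is also surjective, and for dimension reasons it sends $\Theta$ to a proper closed subset. So a general divisor $D = p_1 + \dots + p_M$ consists of distinct points and satisfies
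\[
K(D) \cong L_0^3 \quad \text{for some } L_0 \in J \setminus \Theta.
\]
Fix such an isomorphism. The residue at $p_i$ then identifies the fiber of $L_0^3$ at $p_i$ with $\CC$. Choose an identification of the fiber of $L_0$ at $p_i$ with $\CC$ whose cube is this one. Evaluating a basis $s_0, \dots, s_n$ of $H^0(L_0)$ at $p_i$ now gives a nonzero vector $x_i \in E$ with $[x_i] = \phi_{L_0}(p_i)$. We check the two hypotheses of Proposition \ref{criterion}.
\par
If a quadratic form $Q$ vanishes at all the $x_i$, then $Q(s_0, \dots, s_n)$ lies in
\[
H^0(L_0^2(-D)) \cong H^0(K \otimes L_0^{-1}) \cong H^1(L_0)^* = 0,
\]
and so $Q = 0$ by Lemma \ref{noQuadrics}. Thus the $x_i^2$ span $\Sym^2 E$. If $P$ is a cubic form, then $P(s_0, \dots, s_n)$ is a section of $K(D)$, and the residue theorem gives
\[
\sum_i P(x_i) = \sum_i \Res_{p_i} P(s_0, \dots, s_n) = 0.
\]
Thus $\sum_i x_i^3 = 0$.
\end{proof}

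\section{Moving the line bundle}\label{sectionMoving}

In this section we finish the proof of Theorem \ref{mainResult}. Keep the curve $C$ and the points $p_1, \dots, p_M$ of Proposition \ref{oneFree} fixed.

\begin{proposition}\label{allRoots}
There is a line bundle $A$ of degree $2(g+n)$ on $C$ all of whose square roots satisfy Properties (a) and (b).
\end{proposition}
\begin{proof}
Let $\mathcal{P}$ be a Poincar\'e bundle on $C \times J$. Since $H^1(L) = 0$ for $L \notin \Theta$, cohomology and base change \cite[III.12]{hartshorne} gives an open neighborhood $U \subseteq J \setminus \Theta$ of $L_0$ and $n+1$ sections of $\mathcal{P}$ over $C \times U$ which restrict to a basis of $H^0(L)$ for each $L \in U$. They define a morphism $C \times U \to \PP^n$, so $L \mapsto z(L)$ is a morphism on $U$. Freeness is an open condition and holds at $L_0$. After shrinking $U$, every $L \in U$ therefore satisfies (a) and (b).
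\par
As $J$ is irreducible, the finitely many translates of $U$ by $2$-torsion line bundles have a common point $L$. Then $L \otimes \eta \in U$ for every $2$-torsion $\eta$, and we may take $A = L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainResult}]
Let $L_1, \dots, L_k$ be the $k = 2^{n(n-1)}$ square roots of $A$, and let $f\colon C \to \PP^{N-1}$ be given by a basis of $H^0(A)$. By (a), each map $v \circ \phi_{L_j}$ is also given by a basis of $H^0(A)$. Hence
\[
f = \gamma_j \circ v \circ \phi_{L_j} \quad \text{for some } \gamma_j \in G.
\]
The pairs $(\gamma_j, z(L_j))$ lie in $G \times F$ by (b), and $\Phi$ sends each of them to $(f(p_1), \dots, f(p_M))$. The Veroneses $\gamma_j V$ are distinct, because $\gamma_j V$ determines $L_j$: it is the pullback under $f$ of the ample generator of $\Pic(\gamma_j V) \cong \mathbb{Z}$. Lemma \ref{spread} now gives the theorem.
\end{proof}

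\section{Concluding Remarks and Questions}\label{sectionConclusion}

The curve is needed only for the count. To obtain one Veronese, in any degree $d$, it is enough to write down vectors satisfying Proposition \ref{criterion}. We do so by adding $n+1$ points to the classical nodes for Lagrange interpolation on a simplex.

\begin{proof}[Proof of Theorem \ref{allDegrees}]
Let $e_0, \dots, e_n$ be the standard basis of $E$, and write $|t| = t_0 + \dots + t_n$ for $t \in E$. Let $H$ be the affine hyperplane $|t| = d$, and let $\Lambda = H \cap \mathbb{Z}_{\geq 0}^{n+1}$, a set of $N$ points. Restriction identifies forms of degree $m$ on $E$ with polynomials of degree at most $m$ on $H$. For $\beta \in \mathbb{Z}_{\geq 0}^{n+1}$, put
\[
f_\beta(t) = \prod_{j=0}^n \binom{t_j}{\beta_j}.
\]
If $\alpha \in \Lambda$ and $|\beta| \geq d$, then $f_\beta(\alpha)$ is $1$ for $\beta = \alpha$ and $0$ otherwise. So the $f_\beta$ with $|\beta| = d$ are a basis of the polynomials of degree at most $d$ on $H$, and the powers $\alpha^d$, for $\alpha \in \Lambda$, are a basis of $\Sym^d E$. The top degree part of $f_\beta$ is a nonzero multiple of $\prod_j t_j^{\beta_j}$. Hence the $f_\beta$ with $|\beta| \in \{d, d+1\}$ span the polynomials of degree at most $d+1$ on $H$.
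\par
Choose $u \in E$ with $|u| = d+1$ and with no integer coordinate. Each $u - e_j$ lies on $H$. For $|\beta| \in \{d, d+1\}$, the identity $a\binom{a-1}{b} = (a-b)\binom{a}{b}$ gives
\[
\sum_{j=0}^n u_j f_\beta(u - e_j) = (d+1-|\beta|)\, f_\beta(u) = \sum_{\alpha \in \Lambda} f_\alpha(u) f_\beta(\alpha).
\]
By linearity, the two outer sums remain equal when $f_\beta$ is replaced by any form of degree $d+1$. That is,
\[
\sum_{j=0}^n u_j\, (u - e_j)^{d+1} - \sum_{\alpha \in \Lambda} f_\alpha(u)\, \alpha^{d+1} = 0 \quad \text{in } \Sym^{d+1} E.
\]
All $M$ coefficients are nonzero. Rescaling each vector by a $(d+1)$-st root of its coefficient, we obtain vectors satisfying Proposition \ref{criterion}. So a free tuple exists, and Lemma \ref{spread} applies with $k=1$.
\end{proof}

The enumerative question of Landesman and Patel remains. The bound in Theorem \ref{mainResult} is exact for $n=1$ and, by Coble's theorem, for $n=2$. For larger $n$ our argument gives no upper bound, since it sees only the Veroneses which contain $f(C)$.

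\begin{question}
For $n \geq 3$, what is the exact number of degree 2 Veroneses of dimension $n$ through $\binom{n+2}{2}+n+1$ general points?
\end{question}

\end{document}
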